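\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}

\title{Condorcet Dimension Two\\ for Roommates with Objects or Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of matchings is \emph{popular} if it loses no vote against a single matching when each agent judges the set by its best member. Two matchings are known to suffice when agents are matched to objects, and when unweighted agents with strict rankings are matched to each other. For roommates with ties or voting weights, the best published bound is three.

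We lower this bound to two in two settings. In the first, an agent may be matched either to another agent or to an object. The matched objects are subject to a matroid constraint, objects may be tied, and weights are arbitrary as long as adjacent agents have equal weight. Here a popular pair of matchings can be computed in polynomial time. This contains the known results for house allocation, matroid-constrained matchings under weak rankings, and strict roommates. The known argument through Pareto optimality fails in this setting, and we replace it by a local search. The second setting is the strict roommates problem with weights that differ by a factor of at most $4/3$, or by at most $6/5$ along each edge. Both bounds are tight. The roommates problem with unrestricted ties or weights remains open.
\end{abstract}

\section{Introduction}

When a group votes on how its members should be matched, every matching may lose to some other matching. Three agents with cyclic preferences already show this. Following Elkind, Lang, and Saffidine~\cite{ELS}, one can respond by selecting a few matchings and letting each agent compare a challenger with her favorite among them. The least number of matchings that withstands every challenger is the \emph{weak Condorcet dimension} of the instance.

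Kavitha, Matuschke, and Schmidt-Kraepelin~\cite{KMS} proved that this number is at most $2$ when agents have weak rankings over objects, even under a matroid constraint. They point to the roommates problem, in which agents are matched to each other, as an open case. Connor et al.~\cite{Connor} showed that the answer there is $2$ for unweighted agents with strict rankings, and at most $3$ in general.

The one-sided and the two-sided problem call for different arguments. In the one-sided problem, each object serves two agents, and an agent who gains displaces two others. In the roommates problem, an agent is also a resource for her neighbors. She can therefore block one challenger through the partner she has chosen and another through her own capacity, while casting only one vote. We study markets in which both effects occur, such as a housing office that assigns each applicant either a single room or a roommate.

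\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:main}) is that two matchings suffice in such mixed markets, with ties among objects and a matroid constraint on the matched objects. Agents may have different weights, provided that any two adjacent agents have the same weight. If no two agents are adjacent, this is house allocation with ties, weights, and a matroid constraint together. If there are no objects, it is the strict roommates problem.

The pair is computed by a local search in which some agents, called \emph{heads}, give up their own choice in order to serve two others. A head that loses one of the two is allowed to remain a head. This stops the search from cycling around odd cycles of the graph.

Our second result (Theorem~\ref{thm:weights}) allows adjacent agents to have different weights, within a bounded ratio. Table~\ref{tab:results} summarizes the bounds.

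\begin{table}[h]
\centering\small
\begin{tabular}{lcc}
\toprule
Setting & Earlier bound & This paper\\
\midrule
house allocation with ties, weights, and a matroid & $2$ without weights or without matroid & $2$\\
roommates and objects, ties among objects$^*$ & $3$ & $2$\\
the same with a matroid constraint$^*$ & -- & $2$\\
strict roommates, weights within a factor $4/3$ & $3$ & $2$\\
roommates with arbitrary ties or weights & $3$ & open\\
\bottomrule
\end{tabular}
\caption{Upper bounds on the weak Condorcet dimension. Earlier bounds are from \cite{KMS,Connor}. In the starred rows, adjacent agents have equal weight.}
\label{tab:results}
\end{table}

These results are partial. They do not decide whether the dimension of the general roommates problem is $2$ or $3$. They also do not improve the bound for general elections, which is the central open question in the area.

\subsection{Related Work}

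The closest results are those of \cite{KMS} and \cite{Connor} described above. For general elections with strict rankings, Charikar et al.~\cite{Six} proved that six candidates suffice, and Song, Nguyen, and Lin~\cite{SNL} improved this to five.

\paragraph{Popular structures.}
Popular matchings go back to G\"ardenfors~\cite{Gar} in the two-sided case and to Abraham et al.~\cite{AIKM} in the one-sided case. Mestre~\cite{Mestre} introduced voting weights. Matroid constraints on single popular solutions are studied, for example, in \cite{CKY,IKMT}.

Several of our tools are standard. We certify popularity by a dual solution of a weighted matching problem, as in \cite{BIM,KMN}. Agents are inserted one at a time by deferred acceptance, in the manner of Tan and Hsueh~\cite{TH}. Heavier agents receive priority at objects, as in \cite{Connor}. Section~\ref{sec:weights} uses Tan's stable half-matchings~\cite{Tan} in a graph with two directed copies of each edge. That doubling comes from work on dominant matchings \cite{CK,FKPZ}; see also \cite{Csaji}.

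\section{Preliminaries}

\subsection{Markets with Agents and Objects}

A \emph{market} consists of a graph $G=(A\cup O,E)$ with no edge inside $O$, a matroid $(O,\I)$ with rank function $r$, and a weight $w_a>0$ for every $a\in A$. The vertices in $A$ are \emph{agents} and those in $O$ are \emph{objects}. Let $n=|A|$. A matching is \emph{feasible} if the objects it covers form an independent set.

Each agent has a weak ranking of her neighbors and prefers every neighbor to being unmatched. Objects do not vote. We call the indifference classes of an agent her \emph{classes}. The market has \emph{ties only among objects} if every class is either a single agent or a set of objects.

\paragraph{Requests.}
A \emph{request} is a pair $(a,Q)$, where $Q$ is a class of $a$ consisting of objects. Its weight is $w_a$. For a set $D$ of requests, $Q(D)$ denotes the union of their classes. Call $D$ \emph{independent} if
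\[
|D'|\le 2\,r(Q(D'))\qquad\text{for all } D'\subseteq D .
\]
Rado's theorem~\cite{Rado} says that a family of sets has an independent transversal if and only if any $j$ of the sets have a union of rank at least $j$. Apply it to the direct sum of two copies of $(O,\I)$. It shows that $D$ is independent if and only if we can give each request an object from its class and one of two colors, such that the objects of each color are distinct and form a set in $\I$.

The independent sets of requests form a matroid, since it is induced from this direct sum by a bipartite graph. Independence can be tested, and the objects and colors found, by matroid intersection. Spans and circuits of requests always refer to this matroid.

\subsection{Solution Concepts}

Let $\M$ be a set of feasible matchings and $N$ a feasible matching. Let $\varphi(\M,N)$ be the total weight of the agents who prefer some member of $\M$ to $N$. Let $\varphi(N,\M)$ be the total weight of those who prefer $N$ to every member of $\M$. The set $\M$ is \emph{popular} if $\varphi(N,\M)\le\varphi(\M,N)$ for all feasible $N$. The \emph{weak Condorcet dimension} is the least size of a popular set.

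Let $A_\M$ be the set of agents matched in some member of $\M$. For an agent $a$ and an edge $e=av$, define $c_a(e)$ as follows. If $a\in A_\M$, then $c_a(e)$ is $2$, $1$, or $0$ according to whether $v$ is better than, tied with, or worse than her best partner in $\M$. If $a\notin A_\M$, then $c_a(e)=1$. Checking the vote of each agent gives
\begin{equation}\label{eq:margin}
\varphi(N,\M)-\varphi(\M,N)=\sum_{e\in N}\ \sum_{a\in e\cap A}w_a\,c_a(e)\;-\;w(A_\M).
\end{equation}

\section{Warm-Up: One Matching and Pareto-optimal Pairs}

Consider three agents of unit weight on a triangle, each preferring her successor to her predecessor. If $a$ is matched to her successor $b$, then $b$ and the third agent prefer to be matched to each other. The empty matching loses to any edge. Hence no single matching is popular, and the bounds of Theorems~\ref{thm:main} and~\ref{thm:weights} are tight.

A pair of matchings is \emph{Pareto-optimal} if no other pair makes some agent better off and no agent worse off. In one-sided markets with unit weights, every such pair is popular~\cite{KMS}. This fails once agents can be matched to each other.

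\begin{proposition}
There is a market with unit weights, strict rankings, and one object in which a Pareto-optimal pair is not popular.
\end{proposition}

\begin{proof}
Take agents $\ell_1,\dots,\ell_4$, $g_1,\dots,g_4$, $x$ and an object $o$. With indices modulo $4$, agent $\ell_i$ ranks $\ell_{i+1}\succ\ell_{i-1}\succ g_i$. Agent $g_i$ ranks $\ell_i\succ o$ for $i\in\{1,2\}$ and is adjacent only to $\ell_i$ for $i\in\{3,4\}$. Agent $x$ is adjacent only to $o$. Let
\[
\M=\bigl\{\{\ell_1\ell_2,\ \ell_3\ell_4,\ g_1o\},\ \{\ell_2\ell_3,\ \ell_4\ell_1,\ g_2o\}\bigr\}.
\]
A pair that harms nobody must contain all four edges $\ell_i\ell_{i+1}$. These cover every $\ell_i$ in both matchings. So $g_1$ and $g_2$ each need $o$ in one of them, and nobody can improve. Thus $\M$ is Pareto-optimal. But the matching $\{g_1\ell_1,\dots,g_4\ell_4,xo\}$ beats $\M$ by five votes to four.
\end{proof}

In the example, the agents $\ell_i$ are wanted by others while they pursue their own first choices. The construction in the next section rules this out.

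\section{The Condorcet Dimension for Roommates with Objects}

\begin{theorem}\label{thm:main}
Consider a market with ties only among objects in which any two adjacent agents have the same weight. Then a popular set of at most two feasible matchings exists. It can be computed in polynomial time from an independence oracle for $\I$.
\end{theorem}

\begin{corollary}
The weak Condorcet dimension of matroid-constrained house allocation is at most $2$ for all weak rankings and all weights.
\end{corollary}

\paragraph{Overview.}
Section~\ref{sec:config} defines sound configurations and states, as Lemma~\ref{lem:exist}, that one exists in which every head serves somebody. Section~\ref{sec:cert} derives the theorem from this lemma. Sections~\ref{sec:release} and~\ref{sec:insert} prove the lemma.

\subsection{Sound Configurations}\label{sec:config}

A \emph{configuration} consists of a set $K\subseteq A$ of \emph{heads} and, for each agent $a\notin K$, an \emph{option} $\sigma(a)$. The option is a class of $a$ or the symbol $\emptyset$, which she ranks last.

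If $\sigma(a)=\{v\}$ for an agent $v$, then $a$ is a \emph{holder} of $v$, and we draw an arc from $a$ to $v$. If $\sigma(a)$ is a class of objects, then $a$ holds the request $(a,\sigma(a))$. Let $B$ be the set of held requests and $B_\tau$ the set of those with weight at least $\tau$.

An agent $a\notin K$ \emph{envies} every class that she prefers to $\sigma(a)$. A class $Q$ is \emph{closed} to $a$ in either of the following cases:
\begin{itemize}
\item $Q=\{v\}$, where $v$ is a head with two holders and prefers both of them to $a$;
\item $Q$ is a class of objects and $(a,Q)$ is spanned by $B_{w_a}$.
\end{itemize}
The configuration is \emph{sound} if it has three properties.
\begin{enumerate}
\item[(S1)] $B$ is independent, every head has at most two holders, and every other agent has at most one.
\item[(S2)] The arcs contain no directed cycle.
\item[(S3)] Every class envied by an agent is closed to her.
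\end{enumerate}
By (S3), nobody envies a non-head, or a head with fewer than two holders.

\begin{lemma}\label{lem:exist}
A sound configuration in which every head has a holder can be computed in polynomial time.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main} Using Lemma~\ref{lem:exist}}\label{sec:cert}

Take the configuration given by Lemma~\ref{lem:exist}.

\paragraph{The two matchings.}
Since $B$ is independent, each held request can be given an object and a color as in Rado's theorem. Add an arc of that color from its agent to its object. If a non-head $a$ has a holder $x$, then $x$ is a non-head, so $a$ does not envy $x$. In particular $\sigma(a)\ne\emptyset$, and $\sigma(a)$ is at least as good for $a$ as $x$.

By (S1) and (S2), the arcs therefore split into directed paths. Each path ends at a head or an object, and two paths can meet only at their last vertex. If two paths end at the same head, give their last arcs different colors. If one path ends at a head, color its last arc arbitrarily. Then color each path alternately, working backwards. The two color classes are feasible matchings, and we let $\M$ consist of them. The best partner of a non-head $a$ lies in $\sigma(a)$, and the best partner of a head is her favorite holder.

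\paragraph{Reduction to unit weights.}
For $\tau>0$ let $A_\tau=\{a\in A:w_a\ge\tau\}$. No edge joins $A_\tau$ to another agent. Since $w_a=\int_0^\infty\mathbf 1[a\in A_\tau]\,d\tau$, equation~\eqref{eq:margin} shows that it suffices to prove
\begin{equation}\label{eq:layer}
\sum_{e\in N}\ \sum_{a\in e\cap A_\tau}c_a(e)\ \le\ |A_\M\cap A_\tau|
\end{equation}
for every $\tau>0$ and every feasible $N$. Fix $\tau$.

\paragraph{The contested objects.}
Call $D\subseteq B_\tau$ \emph{tight} if $|D|=2r(Q(D))$. If $D$ and $D'$ are tight, then independence and submodularity give
\[
|D\cup D'|\ \ge\ 2r(Q(D))+2r(Q(D'))-2r(Q(D\cap D'))\ \ge\ 2r(Q(D\cup D')),
\]
so $D\cup D'$ is tight. Let $D^*$ be the largest tight set, and let $X\subseteq O$ be the closure of $Q(D^*)$ in $(O,\I)$. Then $|D^*|=2r(X)$.

\begin{claim}\label{cl:X}
Every class of objects envied by an agent of $A_\tau$ is contained in $X$.
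\end{claim}

\begin{proof}
Suppose $a\in A_\tau$ envies $Q$. By (S3), the set $B_\tau\cup\{(a,Q)\}$ is dependent. So some $D\subseteq B_\tau$ satisfies $|D|+1>2r(Q(D)\cup Q)$. Hence
\[
|D|\ \ge\ 2r(Q(D)\cup Q)\ \ge\ 2r(Q(D))\ \ge\ |D| .
\]
Thus $D$ is tight and $Q$ lies in the closure of $Q(D)$.
\end{proof}

\paragraph{The certificate.}
Define $z$ on $A_\tau\cup O$ by
\[
z_v=\begin{cases}
2&\text{if $v$ is a head or $v\in X$,}\\
1&\text{if $v$ holds a non-head or a request outside $D^*$,}\\
0&\text{otherwise.}
\end{cases}
\]
Each head has a holder in $A_\tau$ with $z=0$. The agents holding requests in $D^*$ also have $z=0$, as do the agents outside $A_\M$. Consequently,
\begin{equation}\label{eq:budget}
\sum_{a\in A_\tau}z_a+2r(X)\ \le\ |A_\M\cap A_\tau| .
\end{equation}
We check that every edge $e=uv$ inside $A_\tau\cup O$ satisfies $\sum_{a\in e\cap A_\tau}c_a(e)\le z_u+z_v$.
\begin{itemize}
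\item \emph{$v$ is a head, and $u$ is a head or an object.} Each head contributes at most $2$ to the left side and exactly $2$ to the right side.
\item \emph{$v$ is a head, and $u$ is a non-head.} If $u$ holds $v$, then $c_u(e)=1$ and $c_v(e)\le1$. If $u$ envies $v$, then $c_v(e)=0$ by (S3). Otherwise $c_u(e)=0$, because $v$ is alone in her class. In each case the sum is at most $2=z_v$.
\item \emph{$u$ and $v$ are non-heads.} Neither envies the other. So $c_u(e)=0$ unless $u$ holds $v$, in which case $c_u(e)=1=z_u$. The same holds for $v$.
\item \emph{$u$ is a non-head, and $v$ is an object.} If $u$ envies the class of $v$, then $z_v=2$ by Claim~\ref{cl:X}. If $v\in\sigma(u)$, then $c_u(e)=1$, and either $z_u=1$ or the request of $u$ is in $D^*$ and $z_v=2$. Otherwise $c_u(e)=0$.
\end{itemize}
A feasible matching $N$ covers at most $r(X)$ objects of $X$. Summing the edge inequalities over $N$ and applying~\eqref{eq:budget} gives~\eqref{eq:layer}. \qed

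\subsection{Releasing an Option}\label{sec:release}

When an agent becomes a head, she gives up her option, and a class that others envy may cease to be closed. To repair this, we let a \emph{placeholder} occupy the abandoned option.

The placeholder has the weight of the agent who left, and the same position in the rankings of others. It counts as a holder, or as a held request, in (S1) and in the definition of a closed class. It envies nothing and is ignored in (S2). The agent who left is always either a head or has moved to a better option, so she does not envy the option she left.

\begin{lemma}\label{lem:release}
A sound configuration with one placeholder can be turned, in polynomial time, into a sound configuration with the same heads and no placeholder. The total number of holders of heads decreases by at most one.
\end{lemma}

\begin{proof}
We repeatedly either delete the placeholder or replace it by an agent $x$, who moves to a class she envies. In the second case, a new placeholder takes over the old option of $x$, unless that option is $\emptyset$.

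Suppose first that the placeholder holds an agent $v$. If nobody envies $v$, delete it. Otherwise $v$ is a head. Let $x$ be her favorite among the agents who envy her, and let $x$ replace the placeholder. Then $v$ prefers both of her holders to all agents who still envy her. The new arc enters a head, so it lies on no cycle.

Now suppose that the placeholder is a request $g\in B$. For each request $q=(x,Q)$ such that $x$ envies $Q$, let $C_q$ be the unique circuit in $B\cup\{q\}$. By (S3), $C_q\setminus\{q\}\subseteq B_{w_x}$. If no $C_q$ contains $g$, delete $g$.

Otherwise choose a heaviest such $q=(x,Q)$ with $g\in C_q$, and replace $g$ by $q$. The set $B$ stays independent. Consider another envied request $q'=(x',Q')$. If $g\notin C_{q'}$, its class stays closed. If $g\in C_{q'}$, then $w_{x'}\le w_x$. So $C_q\setminus\{g\}$ lies in the new set $B_{w_{x'}}$ and spans $g$. The new $B_{w_{x'}}$ thus spans the old one, and hence it spans $q'$.

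In both cases the configuration stays sound. Each replacement improves the option of an agent, so there are at most $2|E|$ replacements. A replacement does not change the number of holders of any agent, counting placeholders. Only the final deletion can lower one such number, and it does so by one.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:exist}}\label{sec:insert}

Define the potential
\[
\Phi=2|K|-(\text{total number of holders of heads})\ \ge\ 0 .
\]
Start with $K=A$. This configuration is sound and has $\Phi=2n$. We show that whenever some head has no holder, we can find a sound configuration with smaller potential. The lemma then follows after at most $2n$ rounds.

Remove a head without holders from $K$. This lowers $\Phi$ by $2$. Nobody envies this agent, so the configuration is sound except that she has no option yet. We call her the \emph{proposer}. Throughout the round, the proposer is a non-head with no holder, and all other agents satisfy (S3).

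Let $u$ be the proposer. If all her classes are closed to her, set $\sigma(u)=\emptyset$ and end the round. Otherwise let $Q$ be her best class that is not closed to her, and set $\sigma(u)=Q$. Since $u$ has no holder, this creates no cycle. There are four cases.

\begin{enumerate}
\item \emph{There is room.} That is, $(u,Q)$ is not spanned by $B$, or $Q=\{v\}$ and $v$ had fewer holders than (S1) permits. The round ends, and $\Phi$ does not increase.

\item \emph{$Q=\{v\}$ for a non-head $v$ who already has a holder.} Make $v$ a head. She has two holders, so $\Phi$ is unchanged once we put a placeholder on her former option. Apply Lemma~\ref{lem:release} and end the round. This raises $\Phi$ by at most $1$.

\item \emph{$Q=\{v\}$ for a head $v$ who already has two holders.} Since $Q$ is not closed to $u$, the head $v$ prefers $u$ to her worse holder $x$. Evict $x$. The class $\{v\}$ stays closed to everyone who envied it.

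\item \emph{$(u,Q)$ is spanned by $B$ but not by $B_{w_u}$.} The circuit that $(u,Q)$ forms with $B$ contains a request lighter than $w_u$. Evict the agent $x$ holding a lightest request of this circuit. Then $B$ is independent again. For $\tau\le w_x$ the span of $B_\tau$ is unchanged, and for $\tau>w_x$ the set $B_\tau$ loses nothing. So all closed classes stay closed.
\end{enumerate}

Cases 3 and 4 do not change $\Phi$. The evicted agent $x$ is a non-head, so nobody envies her. If $x$ has a holder, we make her a head and end the round, which raises $\Phi$ by $1$. Otherwise $x$ becomes the proposer.

Case~3 improves a holder of some head. Case~4 increases $\sum_\tau|B_\tau|$, where $\tau$ ranges over the distinct weights. Neither case undoes the progress of the other, so the round ends after polynomially many steps. It ends with a sound configuration, and $\Phi$ has changed by at most $-2+1=-1$. \qed

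\section{The Condorcet Dimension for Weighted Roommates}\label{sec:weights}

If adjacent agents have different weights, a single holder may be too light to compensate for the vote of her head. A head with two holders, on the other hand, has weight to spare. We therefore need a construction in which heads with one light holder are outnumbered, up to a factor of two, by heads with two holders.

\begin{theorem}\label{thm:weights}
Consider a market with no objects and with strict rankings. Suppose that either
\begin{enumerate}
\item[(a)] $w_u\le\frac43w_v$ for all agents $u,v$, or
\item[(b)] $w_u\le\frac65w_v$ for all adjacent agents $u,v$.
\end{enumerate}
Then a popular set of at most two matchings exists.
\end{theorem}

We use the following theorem of Tan~\cite{Tan}, in the form given by Aharoni and Fleiner~\cite{AF}.

\begin{theorem}\label{thm:tan}
Let $H$ be a graph, possibly with parallel edges, in which each node strictly ranks its incident edges. There is a function $x:E(H)\to\{0,\frac12,1\}$ with total value at most $1$ at each node, such that every edge $e$ is \emph{dominated} at one of its ends $y$. This means that the total value at $y$ is $1$ and that $y$ ranks every incident edge of positive value at least as high as $e$.
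\end{theorem}

The edges of value $\frac12$ have a simple structure. Each is dominated at a node that has exactly two such edges and ranks it as the worse one. Distinct edges yield distinct nodes. A path has too few inner nodes for this, so these edges form node-disjoint cycles. Moreover, each cycle can be traversed so that every node prefers its next edge to its previous edge.

\subsection{Constructing the Matchings}

The graph $H$ has two nodes $s_v$ and $t_v$ for each agent $v$. For each ordered pair $(u,v)$ of adjacent agents, it has the edges
\[
S_{uv}=t_us_v\qquad\text{and}\qquad T_{uv}=t_ut_v .
\]
Both are \emph{out-edges} of $t_u$ and \emph{in-edges} of their other end.

The node $s_v$ ranks the edges $S_{uv}$ by decreasing $w_u$, breaking ties arbitrarily. The node $t_v$ first lists all its in-edges $T_{uv}$, in the order in which $v$ ranks $u$. It then lists its out-edges in the order in which $v$ ranks their targets $y$, with $S_{vy}$ immediately before $T_{vy}$.

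Take $x$ from Theorem~\ref{thm:tan}, and round it to a matching $\mu$ of $H$ as follows. Keep the edges of value $1$, and keep every second edge of each even cycle. Each odd cycle has a node with one in-edge and one out-edge on the cycle, since otherwise sources and sinks would alternate. This must be a node $t_d$. \emph{Drop} one such node, and keep the perfect matching of the remaining path. Every node of total value $1$ that is not dropped is covered by $\mu$.

Call $v$ a \emph{full head} if $\mu$ matches $t_v$ by an in-edge, and a \emph{dropped head} if $t_v$ is dropped. All other agents are non-heads. If $S_{uv}$ or $T_{uv}$ is in $\mu$, then $u$ is a non-head, and we say that she holds $v$. A non-head \emph{envies} the neighbors she prefers to the one she holds, or all her neighbors if she holds nobody. Let $h(v)$ denote the holder of $v$ through $s_v$, if there is one.

\begin{claim}\label{cl:heads}
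\begin{enumerate}
\item[(i)] Every head $v$ has a holder $h(v)$. If $v$ is full and $a$ is her other holder, then $w_a\le w_{h(v)}$.
\item[(ii)] If a non-head $u$ envies $v$, then $v$ is a full head, $w_u\le w_{h(v)}$, and $v$ prefers one of her holders to $u$.
\end{enumerate}
\end{claim}

\begin{proof}
(i) Some in-edge $T_{av}$ has positive value, and for a full head we take the one in $\mu$. The node $t_a$ prefers $S_{av}$ to it, so $S_{av}$ is dominated at $s_v$. Hence $\mu$ covers $s_v$, by an edge that $s_v$ ranks at least as high as $S_{av}$.

(ii) Neither $S_{uv}$ nor $T_{uv}$ is dominated at $t_u$, so they are dominated at $s_v$ and $t_v$. The first fact gives $w_u\le w_{h(v)}$. By the second, all edges of positive value at $t_v$ are in-edges ranked at least as high as $T_{uv}$. So $t_v$ is not dropped, and $\mu$ matches it by an edge $T_{av}$. Here $a\neq u$, because $u$ does not hold $v$, and thus $v$ prefers $a$ to $u$.
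\end{proof}

The arcs from holders to the agents they hold may contain directed cycles, which consist of non-heads. On each such cycle, remove the arc leaving a lightest agent $d$, and call $d$ a \emph{cycle head}. She has exactly one holder $h(d)$, and $w_{h(d)}\ge w_d$. Nobody envies an agent on these cycles, so Claim~\ref{cl:heads} remains true.

By Claim~\ref{cl:heads}(ii), a non-head does not envy her own holder. Hence the remaining arcs form directed paths that end at heads and meet only there, with at most two ending at each head. As in Section~\ref{sec:cert}, they split into a pair $\M$ of matchings, and the best partner of each non-head is the agent she holds.

\subsection{Charging the Dropped Heads}

\begin{lemma}\label{lem:charge}
Each dropped head $d$ can be assigned to a full head at distance at most $2$ from $d$ in $G$, such that each full head is assigned at most two dropped heads.
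\end{lemma}

\begin{proof}
We find a nearby full head $v$ such that $s_v$ or $t_v$ lies on the odd cycle of $t_d$. This suffices, because the cycles are node-disjoint and each has one dropped node.

Traverse the cycle from $t_d$ so that every node prefers its next edge. The first edge is an in-edge $T_{ud}$ of $t_d$. The matching $\mu$ contains the second edge, the fourth edge, and so on.

If the second edge is not $S_{ud}$, put $y=u$ and let $f$ be the second edge. Otherwise the third edge is $S_{yd}$ for some agent $y$, and we let $f$ be the fourth edge. In both cases $y$ is adjacent to $d$, the edge $f\in\mu$ is incident to $t_y$, and $t_y$ prefers $f$ to both $S_{yd}$ and $T_{yd}$. One of these last two edges has positive value.

If $f$ is an in-edge of $t_y$, then $y$ is a full head, and we take $v=y$. Otherwise $f\in\{S_{yv},T_{yv}\}$ for some $v$ that $y$ prefers to $d$. Then $T_{yv}$ is not dominated at $t_y$, so it is dominated at $t_v$. Thus all edges of positive value at $t_v$ are in-edges, and $v$ is a full head. The other end of $f$ is $s_v$ or $t_v$, and it lies on the cycle.
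\end{proof}

\subsection{Proof of Theorem~\ref{thm:weights}}

Define
\[
z_v=\begin{cases}
2\max\{w_v,w_{h(v)}\}&\text{if $v$ is a full head,}\\
w_v+\max\{w_v,w_{h(v)}\}&\text{if $v$ is a dropped head or a cycle head,}\\
w_v&\text{if $v$ holds a non-head,}\\
0&\text{otherwise.}
\end{cases}
\]
We check that $w_uc_u(e)+w_vc_v(e)\le z_u+z_v$ for every edge $e=uv$.

For two heads this follows from $z_v\ge 2w_v$. Two non-heads do not envy each other. So $c_u(e)=0$ unless $u$ holds $v$, and in that case $w_uc_u(e)=z_u$. The same holds for $v$.

Now let $v$ be a head and $u$ a non-head. If $u$ holds $v$, the left side is at most $w_u+w_v\le w_{h(v)}+w_v\le z_v$ by Claim~\ref{cl:heads}(i). If $u$ envies $v$, it is at most $2w_u\le z_v$ by Claim~\ref{cl:heads}(ii). Otherwise it is at most $2w_v\le z_v$.

By~\eqref{eq:margin}, it remains to show that $\sum_v z_v\le w(A_\M)$. An agent who holds a non-head has $z$-value equal to her weight. Every other agent of $A_\M$ is a head or holds one, and we group each head with her holders. Compare the weight of a group with its total $z$-value:
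\begin{itemize}
\item For a cycle head, the two are equal.
\item A dropped head $d$ has a \emph{deficit} of $\max\{0,\,w_d-w_{h(d)}\}$.
\item A full head $v$ with holders $h(v)$ and $a$ has a \emph{surplus} of $w_a-|w_v-w_{h(v)}|$.
\end{itemize}
By Lemma~\ref{lem:charge}, it is enough that the surplus of a full head $v$ is at least twice the deficit of any dropped head $d$ within distance $2$.

Under~(a), scale the weights to lie in $[1,\frac43]$. Then each surplus is at least $\frac23$ and each deficit is at most $\frac13$.

Under~(b), the surplus of $v$ is at least $(\frac56-\frac15)w_v=\frac{19}{30}w_v$. The deficit of $d$ is at most $\frac16w_d\le\frac16(\frac65)^2w_v=\frac6{25}w_v$. Since $\frac{12}{25}<\frac{19}{30}$, the theorem follows. \qed

\section{Discussion}

Two matchings suffice when the one-sided and the strict two-sided problem are combined, and they continue to suffice under moderate differences in voting weight. Both constructions rest on the same rule: an agent who is envied gives up her own choice and serves two others.

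The proofs also show where the remaining cases differ. Suppose an agent is indifferent between the head she holds and another agent. Then the edge to that agent has positive value in~\eqref{eq:margin}, while both of its ends may have $z=0$. Suppose instead that a head is more than twice as heavy as each of her holders. Then even two holders do not compensate for her vote. Whether two matchings always suffice for roommates with arbitrary ties or weights remains open.

\end{document}
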